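\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\CalO{\mathcal{O}}
\def\E{\textsf{E}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\dist{\operatorname{dist}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title[Smooth bases and infinitely many sheets]{Truncated tube domains with smooth bases and infinitely sheeted envelope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
S.~Hazra and E.~Porten asked whether the envelope of holomorphy of a truncated tube $X+iY$ is finitely sheeted when $X$ and $Y$ are bounded and have smooth boundary. We show that the answer is negative in $\C^n$, $n\geq18$, even for real-analytic boundaries. The tubes are derived from a bounded domain in $\C^2$ with real-analytic boundary whose envelope has infinitely many sheets. This domain answers a question of B.~Stens\o nes in every dimension $n\geq2$.
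\end{abstract}

\maketitle

\section{Introduction}

A \emph{truncated tube domain} is a set $X+iY\subset\C^n$, where $X$ and $Y$ are proper subdomains of $\R^n$. For full tubes $X+i\R^n$, Bochner's theorem identifies the envelope of holomorphy with the convex hull. Noguchi \cite{N} and Jarnicki and Pflug \cite{JP2} raised the question whether envelopes of truncated tubes are at least schlicht.

Hazra and Porten \cite[Theorem 1.1]{HP} showed that they are not. For every $k$ they found a smoothly bounded $X_k\Subset\R^2$ and a disc $Y$ such that the envelope of $X_k+iY$ has at least $k$ sheets. They also obtained infinitely many sheets, but with a base $X_\infty$ that spirals towards a circle, along which its boundary is not even locally connected. They left open whether infinitely many sheets can occur when both bases are bounded and smooth. As they point out, this is a variant of Stens\o nes' problem whether smoothly bounded domains have finitely sheeted envelopes, which is also recorded in \cite[Problem 1.1]{J}. The subsequent paper \cite{H} gives sufficient conditions for schlichtness.

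We write $\pi:\E(D)\to\C^n$ for the envelope of holomorphy of a domain $D$, and refer to \cite{JP1} for the general theory. The envelope is Stein, and holomorphic maps from $D$ to Stein manifolds extend to it. It has \emph{infinitely many sheets over $p$} if $\pi^{-1}(p)$ is infinite. A domain has \emph{real-analytic boundary} if it has a real-analytic defining function whose differential does not vanish on the boundary.

Our main result answers the question of Hazra and Porten in high dimension.

\begin{theorem}\label{main}
For every $n\geq18$ there are congruent bounded domains $X,Y\subset\R^n$ with real-analytic boundary such that $\E(X+iY)$ has infinitely many sheets over every point of an annulus holomorphically embedded in $\C^n$.
\end{theorem}

Without the tube structure, we reach the lowest possible dimension.

\begin{theorem}\label{dim2}
For every $n\geq2$ there is a bounded domain $D\subset\C^n$ with real-analytic boundary such that $\E(D)$ has infinitely many sheets over every point of an annulus in a complex line.
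\end{theorem}

We do not decide the question for tubes in dimensions $2\leq n\leq17$. In contrast to \cite{HP}, we claim neither that the domains are balls topologically, nor that the sheets lie uniformly over an open set.

As in \cite{HP}, the sheets form a helix over a circle. The spiral that produces it, however, is no longer part of the boundary. It arises during analytic continuation, along the leaves of a Levi-flat hypersurface with contracting holonomy. That hypersurface is the one underlying the worm domain of Diederich and Forn\ae ss \cite{DF}. The device of joining disjoint Hartogs figures by arcs in order to generate overlapping sheets goes back to constructions such as those in \cite{FZ} and \cite{J}.

In Section 2 we construct a Stein Riemann domain $M$ over $\C^2$, whose functions will distinguish the sheets. In Section 3 we place a schlicht domain in $M$ and prove Theorem \ref{dim2}. Section 4 transfers the example to tubes.

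\section{A Stein domain with infinitely many sheets}

Let $R$ be a Riemann domain over $\C$ and $A\subset R$ a nonempty open set. We denote by $\omega(\cdot,A,R)$ the largest subharmonic function on $R$ which is $\leq1$ everywhere and $\leq0$ on $A$. It is harmonic off $\overline A$, and it is the decreasing limit of the corresponding functions for increasing exhaustions of $A$ and $R$. We use two classical results.

\smallskip
\noindent{\bf Oka's theorem} \cite[Ch.~2]{JP1}. \emph{A Riemann domain over $\C^n$ is Stein if every point of $\C^n$ has a neighbourhood with Stein preimage.}

\smallskip
\noindent{\bf Cross theorem} (Siciak, Zahariuta, Alehyane--Zeriahi; see \cite[Ch.~5]{JP3}). \emph{Let $A\subset R$ and $B\subset S$ be nonempty open subsets of connected Riemann domains over $\C$. Every holomorphic function on $(A\times S)\cup(R\times B)$ extends holomorphically to the set $\{\omega(\cdot,A,R)+\omega(\cdot,B,S)<1\}\subset R\times S$.}

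\step{Step 1: Geometric preparations.}
Let $0<s<1/100$ and $\Lambda>100$ be parameters, and put
\[
I_1=(1,2),\quad I_2=(-2,-1),\quad I_3=(1-4s,1-3s),\quad I_4=(1-2s,1-s),\quad I_5=(3,4).
\]
Let $x_m$ be the midpoint of $I_m$. Take two copies $H_1,H_3$ of the open lower half-plane and two copies $H_2,H_4$ of the open upper half-plane. For all $k\in\Z$, glue
\begin{itemize}
\item $H_1$ to $H_2$ along $\Lambda^kI_1$,
\item $H_2$ to $H_3$ along $\Lambda^kI_2$ and $\Lambda^kI_3$,
\item $H_3$ to $H_4$ along $\Lambda^kI_4$ and $\Lambda^kI_5$.
\end{itemize}
We call these intervals \emph{gates}. The result is a Riemann domain $R$ over the $c$-plane. Multiplication by $\Lambda$ defines an automorphism $T$ of $R$.

Let $\gamma\subset R$ be the compact arc made of three semicircles with real diameters: from $x_4$ to $x_3$ in $H_3$, from $x_3$ to $x_2$ in $H_2$, and from $x_2$ to $x_5$ in $H_3$. Let $I_m'$ be $I_m$ shortened by $s/4$ at both ends. Let $R'\subset R$ consist of the four half-discs $H_j\cap\{|c|<5\}$ and the five gates $I_m'$, and put $A'=H_1\cap R'$.

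\begin{lemma}\label{harnack}
There is $\tau_0\in(0,1)$, independent of $s$ and $\Lambda$, such that $\omega(\cdot,A',R')<1-\tau_0$ on $\gamma$.
\end{lemma}

\begin{proof}
On the half-disc $H_2\cap R'$, the function $\chi=1-\omega(\cdot,A',R')$ dominates the harmonic measure of $I_1'$. From the points $x_3+iy\in H_2$, $s\leq y\leq1$, this interval is seen under an angle bounded away from zero. So $\chi$ is at least an absolute positive constant at these points. Every point of $\gamma$ is linked to one of them by a chain of boundedly many discs whose doubles lie in $R'\setminus\overline{A'}$. The discs have size comparable to $s$ along the small semicircle, and comparable to $1$ at $I_2'$ and $I_5'$. Harnack's inequality finishes the proof.
\end{proof}

From now on, $\varepsilon=\tau_0/100$ and $\tau=\varepsilon/4$.

\step{Step 2: A second Riemann surface.}
Put $\rho=\sqrt\Lambda$ and take disjoint copies of the slit discs
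\[
W_k=\Lambda^k\Big(\{|c|<\rho\}\setminus\big((-\infty,-2]\cup[1-3s,\infty)\big)\Big),\qquad k\in\Z .
\]
Glue the upper bank of the right slit of $W_k$ to $H_1$ along $\Lambda^kI_1$. Glue its lower bank to $H_4$ along $\Lambda^k(1-2s,4)$. This gives a Riemann domain $\widetilde R$ over $\C$, on which $T$ acts as well. If $o_k$ denotes the origin of $W_k$, then $To_k=o_{k+1}$.

Let $R^*$ be $R$ with the semicircles $|c|=\Lambda^k\rho$ removed from $H_2$ and $H_3$. We also regard $R^*$ as an open subset of $\widetilde R$, by placing the half-annuli $\Lambda^k/\rho<|c|<\Lambda^k\rho$ of $H_2$ and $H_3$ in $W_k$. Then $\widetilde R\setminus R^*=\bigcup_kT^kZ_0$, where $Z_0$ consists of
\begin{itemize}
\item the disc $\{|c|\leq1/\rho\}$ and the segment $[-1,1-4s]$ in $W_0$,
\item the segment $[1-s,3]$ on the seam between $W_0$ and $H_4$.
\end{itemize}

\begin{lemma}\label{valve}
For $s$ small and $\Lambda$ large, there are $T$-invariant superharmonic functions $\psi:R\to[0,1]$ and $\tilde\psi:\widetilde R\to(-L,1]$, with $0<L<\infty$, which equal $1$ on $H_1$ and satisfy
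\[
\{\psi>\tau\}=\{\tilde\psi>\tau\}\subset R^*,\qquad \psi=\tilde\psi\ \text{ on this set}.
\]
Moreover, $\psi=1-\omega(\cdot,H_1,R)$.
\end{lemma}

\begin{proof}
Define $\psi$ by the last formula. Let $O\subset R\setminus H_1$ be one of the half-planes, or a small half-disc or slit disc. On $O$, the function $\psi$ is at most the harmonic measure of $R\cap\partial O$, because that harmonic measure, extended by $1$, is superharmonic on $R$. This has three consequences.
\begin{itemize}
\item[(a)] $\psi=O(1/\rho)$ on the semicircles $|c|=\Lambda^k\rho$ in $H_2$ and $H_3$.
\item[(b)] $\psi=O(\sqrt s)$ on the semicircles $|c-1|=\sqrt s$ in $H_3$ and $H_4$. Indeed, $I_3$ and $I_4$ have length $s$, and the other gates of these two sheets stay at distance $\geq1/2$ from $1$.
\item[(c)] $\psi$ tends to $0$ when a point of $R^*$ approaches one of the two segments of $Z_0$, endpoints included.
\end{itemize}
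Fix $s$ and $\Lambda$ such that the bounds in (a) and (b) are less than $\tau/2$.

Let $Z\subset\widetilde R$ be the union of $Z_0$ and the two semicircles in (b). The lower semicircle joins the two segments, so $Z$ is connected. The upper one leads from the second segment to the point $1-\sqrt s$ of $\partial H_4$, which is a boundary point of $\widetilde R$. Apart from this end, $Z$ is compact.

By (a)--(c), $Z$ has a thin connected neighbourhood $V$ with piecewise smooth boundary such that $\psi<\tau$ on $V\cap R^*$ and the sets $T^kV$ have disjoint closures. We take $V$ so that it reaches the boundary of $\widetilde R$ only along an interval $J\subset\partial H_4$ around $1-\sqrt s$.

Solve the Dirichlet problem on $V$ with continuous data $\geq0$ that are supported in $J$ and positive at $1-\sqrt s$. The solution has a positive lower bound on $Z$, so we may scale it to be $>1$ on $Z$. Transport it to all $T^kV$ and extend it by $0$. We obtain a bounded $T$-invariant continuous subharmonic function $v\geq0$ on $\widetilde R$. Set
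\[
\tilde\psi=\min(\psi,1-v)\ \text{ on }R^*,\qquad \tilde\psi=1-v\ \text{ on }\{v>1\}.
\]
These two open sets cover $\widetilde R$, and the definitions agree on the overlap because $\psi\geq0$. Outside $\bigcup T^kV$ we have $\tilde\psi=\psi$. Inside, each of the two functions is $<\tau$ where it is defined. Finally, $\psi<\tau$ on $R\setminus R^*$ by (a).
\end{proof}

\step{Step 3: Construction of $M$.}
For $\zeta=\xi+i\theta\in\C$ let
\[
t(\zeta)=\varepsilon\big(1-\log|2\sinh(\zeta/2)|\big).
\]
This function is $2\pi i$-periodic and harmonic off $2\pi i\Z$, where it tends to $+\infty$. Since $1-\log2>1/4$, we have $t>\tau$ on some strip $|\xi|<\xi'$. Moreover, $t<0$ for $|\xi|\geq3$, and $t\to-\infty$ as $|\xi|\to\infty$.

Choose $\xi_0\geq5$ such that $t<-L$ for $\xi\geq\xi_0-2$, and put $\xi_1=(\xi_0+8)/\varepsilon$. Then choose $N\in\mathbb N$ so large that
\[
\beta=\frac{\log\Lambda}{2\pi N}\quad\text{satisfies}\quad \beta(\xi_1+1)\leq\frac1{10}.
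\]
By Lemma \ref{valve}, the sets
\begin{gather*}
\{(a,\zeta)\in R\times\C:\ -12<\xi<\xi',\ \psi(a)>t(\zeta)\},\\
\{(a,\zeta)\in \widetilde R\times\C:\ -\xi'<\xi<\xi_1+1,\ \tilde\psi(a)>t(\zeta)\}
\end{gather*}
coincide over $|\xi|<\xi'$. Let $\widetilde M$ be their union, and let $M$ be the quotient of $\widetilde M$ by the action $(a,\zeta)\mapsto(Ta,\zeta+2\pi iN)$. The map
\[
\pi(a,\zeta)=(z,w)=\big(c\,e^{i\beta\zeta},\,e^{\zeta/N}\big),\qquad c=c(a),
\]
is invariant, so it makes $M$ a Riemann domain over $\C^2$. Note that
\[
\xi=N\log|w|,\qquad ze^{-i\beta\xi}=c\,e^{-\beta\theta},\qquad |\beta\xi|\leq1/10 .
\]

Over a small disc in the $w$-plane, $M$ is either empty or a sublevel set of the plurisubharmonic function $t-\psi$ or $t-\tilde\psi$ in a product of open Riemann surfaces. By Oka's theorem, $M$ is Stein. In particular, $\CalO(M)$ separates points.

Since the points $o_k$ are distinct, \emph{the strip $\{o_0\}\times\{|\xi-\xi_0|<1\}$ injects into $M$}. It lies over an annulus in the line $z=0$. This is the helix we have to reach.

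\section{Smooth boundary in dimension $2$}

This section contains the {\bf proof of Theorem \ref{dim2}}. In Steps 1--3 we build a connected set $K\subset M$ on which $\pi$ is injective, and from whose neighbourhoods all holomorphic functions continue to half of the helix. In Step 4 we thicken $K$. Functions on subsets of $M$ are tacitly pulled back to $\widetilde M$.

\step{Step 1: Five Hartogs figures.}
Put $H_5=H_4$. Let $\nu_j=1$ for $j=2,4,5$ and $\nu_j=-1$ for $j=1,3$, so that $H_j=\{\nu_j\im c>0\}$. Define
\begin{gather*}
S_1=\{-11<\xi<\xi_1,\ t<1/2\},\qquad S_5=\{|\xi-\xi_0|<1\},\\
S_2=\{|\xi+7|<3\},\qquad S_3=\{|\xi+7|<2\},\qquad S_4=\{|\xi+7|<1\}.
\end{gather*}
The holes $\{t\geq1/2\}$ of $S_1$ are convex, almost circular ovals of radius less than $e^{-40}$ around the points of $2\pi i\Z$. Let $\Sigma_j$ be the image of $S_j$ in the $w$-plane. The boundaries $\partial\Sigma_j$ consist of finitely many pairwise disjoint real-analytic curves. By the choice of $t$, the product of $H_j$ with a neighbourhood of $\overline S_j$ lies in $\widetilde M$.

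Fix any $b\in(0,1/2]$ and put $b_j=2^{-j}b$. Let $K_j\subset M$ be the set of points coming from $H_j\times\overline S_j$ which satisfy
\[
w\in\partial\Sigma_j,\quad 0<|z|^2\leq2b_j\nu_j\im(ze^{-i\beta\xi}),\qquad\text{or}\qquad w\in\overline\Sigma_j,\quad z=i\nu_jb_j .
\]
We call these two parts the \emph{wall} and the \emph{floor} of $K_j$. Each $K_j$ is connected. The projections $\pi(K_j)$ are pairwise disjoint. Indeed, the floor of $K_j$ passes over the curves $\partial\Sigma_k$, $k\neq j$, only if $k>j$, and then either $\nu_k\ne\nu_j$ or $2b_k<b_j$.

\begin{lemma}\label{bodies}
There are constants $C$ and $\theta_0$ with the following property. Every function $f$ holomorphic near $K_j$ continues from the floor to a holomorphic function $f_j$ on the set $G_j$ of all $(c,\zeta)\in H_j\times S_j$ with
\[
|z|<\tfrac32b_j,\ \ |\arg(-i\nu_jz)|<\tfrac\pi6,\qquad\text{or}\qquad \theta>\theta_0,\ \ |c|<5,\ \ \nu_j\im c>Ce^{-\beta\theta/2}.
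\]
The constants do not depend on $f$ or on the neighbourhood of $K_j$.
\end{lemma}

\begin{proof}
By symmetry let $\nu_j=1$. Let $V$ be the sector in the $z$-plane given by the first two inequalities. Since $2\cos(\pi/6+1/10)>3/2$, the set $V\times\partial\Sigma_j$ lies in the wall. The Cauchy integral in $w$ over $\partial\Sigma_j$ is holomorphic on $V\times\Sigma_j$ and equals $f$ near the floor. By the identity theorem, it also equals $f$ near $V\times\partial\Sigma_j$.

Let $\theta_*$ be so large that $g=25e^{-\beta\theta_*}/b_j<1/2$, and put
\[
Q=ig+\{|c|<6,\ \im c>0\},\qquad A=ig+\{|c-3i|<1/2\},\qquad S=S_j\cap\{\theta>\theta_*\}.
\]
The set $A\times S$ projects into $V\times\Sigma_j$. For $\zeta\in\partial S_j$ with $\theta\geq\theta_*$, the set $\overline Q\times\{\zeta\}$ lies in the wall, because $|c|^2e^{-\beta\theta}\leq2b_j\im c$ on it. So we have a holomorphic function on $(A\times S)\cup(Q\times B)$, where $B\subset S$ is a sufficiently thin collar along $\partial S_j$.

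By the maximum principle for bounded subharmonic functions,
\[
\omega(\zeta,B,S)\leq2\re e^{i\beta(\zeta-i\theta_*)}\leq2e^{-\beta(\theta-\theta_*)} .
\]
By Hopf's lemma, $1-\omega(c,A,Q)\geq(\im c-g)/C'$ for $c\in Q$, $|c|<5$, with an absolute constant $C'$. The cross theorem therefore gives an extension to
\[
\{|c|<5,\ \im c>Ce^{-\beta\theta_*}\}\times(S_j\cap\{\theta>2\theta_*\}),
\]
with $C$ independent of $\theta_*$. For large $\theta_*$, these extensions agree with each other and with the Cauchy integral, because their slices $\zeta=\mathrm{const}$ are convex sets containing $3i$.
\end{proof}

For $\theta$ large, the slices of $G_j$ are connected.

\step{Step 2: Passing the gates.}
We enlarge $\bigcup K_j$ by \emph{seeds} and arcs. A seed is the product of a compact schlicht subset of $R$ or $\widetilde R$ with a closed disc $\overline\delta$ of radius $1/4$ in the $\zeta$-plane. The disc will be centred on $\xi=-7$ or $\xi=\xi_0$, with $\theta$ so large that $|z|<b_5$ on the seed. Then the projection of the seed misses all $\pi(K_j)$.

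To \emph{join} a seed to the floor of $K_j$ within an open subset of $\widetilde M$, we proceed as follows. Take $\zeta'\in\partial\delta$ and a path in the slice $\zeta=\zeta'$ of that set, from the seed to the floor, which avoids the five values $z=i\nu_kb_k$ before its endpoint. Keep its $z$-coordinate, but let $\zeta$ run through a very short radial segment leaving $\overline\delta$ at $\zeta'$. We use different points $\zeta'$ for different arcs. Then $\pi$ remains injective after the arcs are added.

Choose $\mu\in(0,1/4)$ such that
\begin{equation}\label{mu}
\omega\big(c,\{|c|<1,\ |\im c|>\mu\},\{|c|<1\}\big)<1/2\qquad\text{for }|c|\leq1/2 .
\end{equation}
For $k\geq0$, let $\delta_k$ and $\delta_k^*$ be the discs of radii $1/4$ and $1$ centred at $\zeta_k=-7+i(\theta_1+k/4)$. Put
\[
g_k=Ce^{-\beta(\theta_1+k/4-1)/2},\qquad l_k=g_k/\mu .
\]
We fix $\theta_1>\theta_0+1$ so large that $\sum_kl_k<s/8$ and that the above requirement on seeds is met.

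For $m=1,\dots,5$, let $J_m$ be $I_m$ shortened by $s/8$ at both ends. Let $\Pi_m\subset R$ be the rectangle $J_m+i(-s,s)$ across the gate $I_m$. We add the five seeds $\overline\Pi_m\times\overline\delta_0$, whose projections are disjoint. For each of the two sheets $H_j$, $j\leq4$, adjacent to $I_m$, we join the $m$-th seed to the floor of $K_j$ within $G_j$, starting at a point with $\nu_j\im c=s/2$.

\begin{lemma}\label{gates}
Let $f$ be holomorphic near the set constructed so far. Then the two functions $f_j$ adjacent to $I_m$ have a common holomorphic extension to
\[
\big(I_m'+i(-s,s)\big)\times\{|\xi+7|<1/8,\ \theta>\theta_1\}.
\]
\end{lemma}

\begin{proof}
By continuation along the arcs, $f$ is a common extension on $\Pi_m\times\delta_0$. Suppose that we have a common extension on $(J+i(-s,s))\times\delta_k$ for an interval $J$. Let $x\in J$ be at distance $>l_k$ from the ends of $J$. Then we have a holomorphic function on
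\[
\big(\{|c-x|<l_k,\ |\im c|>g_k\}\times\delta_k^*\big)\cup\big(\{|c-x|<l_k\}\times\delta_k\big).
\]
We have $\omega(\zeta,\delta_k,\delta_k^*)<1/2$ for $|\zeta-\zeta_k|<1/2$. By \eqref{mu} and the cross theorem, the function extends to $\{|c-x|<l_k/2\}\times\{|\zeta-\zeta_k|<1/2\}$.

These extensions agree with each other and with the $f_j$, since they do so over $\delta_k$. As $g_k<l_k/2$, they yield a common extension over $\delta_{k+1}$, with $J$ shortened by $l_k$ at both ends. The total loss at each end is less than $s/8$, and the discs $\delta_k$ cover the half-strip.
\end{proof}

\step{Step 3: Reaching the helix.}
By Lemma \ref{harnack} and exhaustion, there are a domain $R''\Subset R'$ containing $\gamma$ and an open set $A''\Subset A'$, $A''\subset R''$, such that $\omega(\cdot,A'',R'')<1-\tau_0$ on $\gamma$. Let $O$ be the component of $\{\omega(\cdot,A'',R'')<1-\tau_0\}$ containing $\gamma$. It meets $A''$, since otherwise we could raise $\omega$ to $1-\tau_0$ on $O$. Moreover, $O\subset\{\psi>\tau_0\}\subset R^*$. Hence $O\times S_5\subset\widetilde R\times S_5\subset\widetilde M$.

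For $\theta_2$ large, put
\[
S=S_1\cap\{\theta>\theta_2\},\qquad B=\{|\xi+7|<1/8,\ \theta>\theta_2\}.
\]
By Lemmas \ref{bodies} and \ref{gates}, the functions $f_1,\dots,f_4$ define a holomorphic function on $(A''\times S)\cup(R''\times B)$. We claim that on $S\cap\{\xi>-7\}$
\[
\omega(\zeta,B,S)\leq2\varepsilon\big(9-\log|1-e^{-\zeta}|\big)+\frac{\xi+7}{\xi_1+7}+2\re e^{i\beta(\zeta-i\theta_2)} .
\]
All three terms are harmonic and nonnegative there. The first equals $2t+2\varepsilon(8+\xi/2)$, so it is $\geq1$ on the boundaries of the holes. The second is $1$ on $\xi=\xi_1$, and the third is $\geq1$ on $\theta=\theta_2$. The left side vanishes on $\xi=-7$. So the claim follows from the maximum principle.

For $\theta_3$ large, the right side is at most $20\varepsilon+\varepsilon+\varepsilon<\tau_0$ on $S^+=S_5\cap\{\theta>\theta_3\}$. By the cross theorem, we obtain a holomorphic function $f_O$ on $O\times S^+$ which equals $f_1$ on $(O\cap A'')\times S^+$.

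Now let $\gamma'$ be the semicircle in $H_4$ from $x_4$ to $x_5$. Then $\gamma\cup\gamma'$ bounds a schlicht Jordan domain $\Delta\Subset\widetilde R$ containing $o_0$. Up to its two seams, $\Delta$ consists of
\begin{itemize}
\item the upper half-disc over $[x_2,x_3]$, in $W_0$,
\item the lower half-disc over $[x_2,x_5]$ minus the one over $[x_3,x_4]$, in $W_0$,
\item the upper half-disc over $[x_4,x_5]$, in $H_4$.
\end{itemize}
Write $\partial\Delta=\gamma_1\cup\gamma_5$ with compact arcs such that $\gamma\subset\gamma_1\subset O$ and $\gamma_5\subset H_4$. Increasing $\theta_3$, we have $\gamma_5\times S^+\subset G_5$.

We add a last seed $\overline\Delta\times\overline\delta$, with $\overline\delta\subset S^+$, and two arcs. The first starts on $\gamma_5\times\partial\delta$ and joins the seed to the floor of $K_5$ within $G_5$. The second starts on $\gamma_1\times\partial\delta$, runs in $O\times S^+$ to a point of $A''\times S^+$, and then runs in $G_1$ to the floor of $K_1$.

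Let $K\subset M$ be the union of the $K_j$, the six seeds and the twelve arcs. It is connected, and $\pi|_K$ is injective. None of our choices depended on $f$.

\begin{proposition}\label{helix}
Every function $f$ holomorphic near $K$ continues holomorphically from $\Delta\times\delta$ to $\Delta\times S^+$.
\end{proposition}

\begin{proof}
Continuation along the last two arcs shows that $f=f_O$ near $\gamma_1\times\delta$ and $f=f_5$ near $\gamma_5\times\delta$. Take the Cauchy integral in $c$ over $\partial\Delta$, with boundary values $f_O$ on $\gamma_1$ and $f_5$ on $\gamma_5$. It is holomorphic on $\Delta\times S^+$ and equals $f$ on $\Delta\times\delta$.
\end{proof}

\step{Step 4: Construction of $D$.}
The set $\pi(K)$ becomes compact on adding the curves
\[
\Gamma=\{0\}\times\textstyle\bigcup_j\partial\Sigma_j .
\]
Ordered by increasing $|w|$, with the $N$ ovals counted as one group, these curves carry the signs
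\[
\nu_j:\quad -,\,+,\,-,\,+,\,+,\,-,\,+,\,-,\,+,\,+,\,- .
\]
There are eight sign changes. So there is a real polynomial $\sigma(w)$ of degree $8$ in $|w|^2$ with $\nu_j\sigma\geq1$ on $\partial\Sigma_j$. Let $\varrho$ be a real-analytic function on $\C^*$ that vanishes exactly on $\bigcup\partial\Sigma_j$, with $d\varrho\neq0$ there. A product of the defining equations will do. On $\C\times\C^*$ put
\[
\ell=\sigma(w)\im(ze^{-i\beta\xi}),\qquad q=|z|^2+\varrho(w)^2 .
\]
These functions do not depend on $b$.

Let $\Omega$ be a small compact neighbourhood of $\Gamma$ and $\Omega^+=\Omega\cap\{\ell>0\}$. Near $\{0\}\times\partial\Sigma_j$, lift $\Omega^+$ to the sheet $H_j$. Together with $K$, this defines a continuous section of $\pi:M\to\C^2$ over $\pi(K)\cup\Omega^+$. A continuous section of a local homeomorphism over a subset of a metric space extends to a neighbourhood. We thus get an open set $G\Subset\C\times\C^*$ and a section $\jmath:G\to M$ with
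\[
K\subset\jmath(G),\qquad G\cap\Omega=\Omega^+ .
\]

Near $\Gamma$, we have $\ell/q\geq1/b$ on $\pi(K)$ and $\ell/q\leq0$ off $G\cup\Gamma$. A partition of unity gives a continuous function $\varphi_0$ on $\C\times\C^*$ such that
\[
\varphi_0=\frac1{2b}\ \text{ near }\Gamma,\qquad \varphi_0\leq\frac\ell q-1\ \text{ on }\pi(K),\qquad \varphi_0\geq\frac\ell q+1\ \text{ off }G\cup\Gamma .
\]
By Whitney's approximation theorem there is a real-analytic $\varphi$ with $|\varphi-\varphi_0|<1/2$. By Sard's theorem, after adding a small constant we may assume that $0$ is a regular value of $\varphi-\ell/q$ off $\Gamma$. Set
\[
r=q\varphi-\ell .
\]
Then $r<0$ on $\pi(K)$ and $r>0$ off $G\cup\Gamma$. Also $dr\neq0$ on $\{r=0\}$, since $dr=-d\ell\neq0$ on $\Gamma$. Let $D$ be the component of $\{r<0\}$ containing $\pi(K)$. It is bounded and has real-analytic boundary. Moreover,
\begin{equation}\label{tight}
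\overline D\subset G\cup\Gamma,\qquad \varphi>\frac1{2b}-1\ \text{ near }\Gamma .
\end{equation}

\begin{lemma}\label{retract}
Let $D'\subset\C^n$ be a domain and $F:\C^2\to\C^n$ a polynomial map with $F(D)\subset D'$. Suppose that there is a holomorphic map $\Psi:D'\to G$ with $\Psi\circ F=\mathrm{id}$ on $D$. Then $\E(D')$ has infinitely many sheets over $F(0,w)$ for every $w\in\Sigma_5$.
\end{lemma}

\begin{proof}
The set $\jmath(D)$ is a neighbourhood of $K$. By Proposition \ref{helix}, continuation to the points $(o_0,\zeta)$ defines a map $\iota:S^+\to\E(D)$ with $\pi(\iota(\zeta))=(0,e^{\zeta/N})$. The map $F$ extends to $\widehat F:\E(D)\to\E(D')$, and $\pi\circ\widehat F=F\circ\pi$ by the identity theorem.

Let $h\in\CalO(M)$. The function $h\circ\jmath\circ\Psi\in\CalO(D')$ pulls back under $F$ to $h\circ\jmath$. So its extension takes the value $h(o_0,\zeta)$ at $\widehat F(\iota(\zeta))$. Since $\CalO(M)$ separates the points of the helix, $\widehat F\circ\iota$ is injective. Finally, each $w\in\Sigma_5$ has infinitely many preimages in $S^+$.
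\end{proof}

Taking $D'=D$ proves Theorem \ref{dim2} for $n=2$. For $n>2$, take
\[
D'=\{(p,z')\in D\times\C^{n-2}:r(p)+|z'|^2<0\},
\]
with $F(p)=(p,0)$ and $\Psi(p,z')=p$. \qed

\section{Proof of the main result}

We construct a tube $D'=X+iY$ to which Lemma \ref{retract} applies. It will be a thickening of a copy of $D\times D$ which is complex along the diagonal and totally real elsewhere. The only delicate place is $\Gamma$, where $D$ touches $\partial G$.

\step{Step 1: The tube.}
Write $p=(p_1,p_2)=(z,w)$. Let $P:\C^2\to\C^9$ have as components the functions $p_1$, $p_2$, the three products $p_jp_k$, and four polynomials in $w$ with derivatives
\[
w^m(1+w^N),\qquad m\in\{0,1,3,4\}.
\]
For $a\in\C^9$, let $p$ denote its first two coordinates. With a parameter $\lambda\geq1$ to be chosen, set
\[
X=\{a\in\C^9:\ p\in D,\ r(p)+\lambda|a-P(p)|^2<0\},\qquad Y=-iX .
\]
Via $a\mapsto(\re a,\im a)$, these are congruent bounded domains in $\R^{18}$ with real-analytic boundary.

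The points of $X+iY$ correspond to pairs $(a,\tilde a)\in X\times X$ by
\[
(Z',Z'')=(\re a+i\im\tilde a,\ \im a-i\re\tilde a)\in\C^9\times\C^9 .
\]
Hence
\[
U=\tfrac12(a+\tilde a)=\tfrac12(Z'+iZ''),\qquad V=\tfrac12\overline{(a-\tilde a)}=\tfrac12(Z'-iZ'')
\]
are complex linear coordinates on $\C^{18}$. From now on, \emph{polynomial} means polynomial in $(U,V)$. Let $F:\C^2\to\C^{18}$ be the embedding given by $U=P(p)$, $V=0$. It maps $D$ into $X+iY$.

We identify $\mathcal P=\overline D\times\overline D$ with the set of pairs $(P(p),P(\tilde p))$, and write
\[
u=\tfrac12(p+\tilde p),\qquad d=\tfrac12(p-\tilde p).
\]
Let $U_{jk}$ and $V_{jk}$ be the coordinates belonging to $p_jp_k$. On $\mathcal P$, for $j,k\in\{1,2\}$,
\[
U_j=u_j,\qquad V_j=\bar d_j,\qquad U_{jk}-U_jU_k=d_jd_k,\qquad V_{jk}=\bar u_j\bar d_k+\bar u_k\bar d_j .
\]
In particular, the polynomial $\Theta=\sum_{j,k}(U_{jk}-U_jU_k)V_jV_k$ equals $|d|^4$ on $\mathcal P$.

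\begin{lemma}\label{SW}
Every continuous function on $\mathcal P$ that vanishes near the diagonal is a uniform limit of polynomials.
\end{lemma}

\begin{proof}
We have $2\bar u_l\bar d_j\bar d_k=V_{lj}V_k+V_{lk}V_j-V_{jk}V_l$. Hence the functions
\[
\Theta,\quad \Theta u_l,\quad \Theta\bar u_l,\quad \Theta d_jd_k,\quad \Theta\bar d_j\bar d_k
\]
are restrictions of polynomials. They generate a self-conjugate algebra which has no common zero off the diagonal and separates points there up to the symmetry $d\mapsto-d$. So the Stone--Weierstrass theorem applies to functions that are even in $d$. An odd function $h$ equals $\sum_jV_j\cdot d_jh/|d|^2$, and the factors $d_jh/|d|^2$ are even.
\end{proof}

\step{Step 2: The retraction near the diagonal.}
Put
\[
\kappa(w)=-iw^2\sigma(w)(w^N-1)^2(1+\bar w^N)^2 .
\]
On $\mathcal P$, the last four coordinates of $V$ equal $\bar u_2^{\,m}(1+\bar u_2^N)\bar d_2+O(|d|^3)$. Each of the numbers $0,\dots,8$ is a sum of two elements of $\{0,1,3,4\}$. Since $\sigma$ has degree $8$ in $|w|^2$, there is a polynomial $Q$, homogeneous of degree two in $V$, with
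\[
Q=\kappa(u_2)\,\bar d_2^{\,2}+O(|d|^4)\qquad\text{on }\mathcal P .
\]

At a point $(0,w)\in\Gamma$, consider the real quadratic form
\[
\mathcal Q(d)=\sigma(w)\im\big(\kappa(w)\bar d_2^{\,2}e^{-i\beta\xi}\big).
\]
We claim that it is positive on nonzero vectors tangent to $\Gamma$. Write $d_2=w\dot\zeta/N$. Then $\mathcal Q(d)$ is a positive multiple of
\[
-\re\Big((e^\zeta-1)^2(1+e^{\bar\zeta})^2\,\overline{\dot\zeta}^{\,2}e^{-i\beta\xi}\Big).
\]
On the circles, $\dot\zeta$ is imaginary and $|\xi|\geq4$, so the argument of $(e^\zeta-1)^2(1+e^{\bar\zeta})^2$ is less than $1/10$ in modulus. On the ovals, measure $\zeta$ from the centre. Up to relative errors below $1/100$, this product is then $4\zeta^2$, and $\dot\zeta$ is a real multiple of $i\zeta$. As $|\beta\xi|\leq1/10$, the claim follows in both cases.

Choose $C_0$ such that $|\ell(u)-\frac12(\ell(p)+\ell(\tilde p))|\leq C_0|d|^2$ for $p,\tilde p$ close to each other and to $\Gamma$. The nonnegative form $|d_1|^2+d\varrho(d_2)^2$ vanishes exactly on the tangent lines of $\Gamma$. By compactness, we can choose first $C_1>0$ and then $C_2>0$ such that
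\[
C_1\mathcal Q(d)+C_2\big(|d_1|^2+d\varrho(d_2)^2\big)\geq(C_0+2)|d|^2\qquad\text{along }\Gamma .
\]
These constants do not depend on $b$. We now fix $b$ in Section 3 so small that $\varphi>C_2$ near $\Gamma$, which is possible by \eqref{tight}. Define
\[
\Psi_0=(U_1+C_1Q,\ U_2).
\]
On $\overline D$ we have $\ell=|r|+q\varphi$. Also
\[
\tfrac12\big(q(p)+q(\tilde p)\big)\geq|d_1|^2+\tfrac14\big(\varrho(p_2)-\varrho(\tilde p_2)\big)^2 .
\]
Since $\ell$ is real linear in $z$, there is therefore $\eta>0$ with the following property. At all points of $\mathcal P$ with $\dist(p,\Gamma)\leq\eta$ and $|d|\leq\eta$, the map $\Psi_0$ takes values in the interior of $\Omega$, and
\begin{equation}\label{margin}
\ell(\Psi_0)\geq\tfrac12\big(|r(p)|+|r(\tilde p)|\big)+|d|^2 .
\end{equation}
Let $\Gamma_2=\{(p,p):p\in\Gamma\}$. By \eqref{tight} and \eqref{margin}, there is $\eta_1\leq\eta$ such that $\Psi_0$ maps $(\mathcal P\cap\{|d|\leq\eta_1\})\setminus\Gamma_2$ into $G$.

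\step{Step 3: The retraction on $\mathcal P$.}
Let $\Phi_h(z,w)=(z+ih\sigma(w)e^{i\beta\xi},w)$, so that $\ell\circ\Phi_h=\ell+h\sigma^2$. The set $\overline D\cup\Psi_0(\mathcal P\cap\{|d|\leq\eta_1\})$ is a compact subset of $G\cup\Gamma$. So there is $h_0>0$ such that $\Phi_h$ maps it into $G$ for $0<h\leq h_0$. Choose $\eta_2\leq\eta_1$ such that $\Phi_{h_0}$ maps the segment from $\Psi_0(p,\tilde p)$ to $p$ into $G$ whenever $|d|\leq\eta_2$.

Let $\chi_1$ and $\chi_2$ be continuous functions of $|d|$ that rise from $0$ to $1$ on $[\eta_2/4,\eta_2/2]$ and on $[\eta_2/2,\eta_2]$, respectively, and are constant elsewhere. The continuous map
\[
\Psi^*=\Phi_{h_0\chi_1}\big((1-\chi_2)\Psi_0+\chi_2\,p\big)
\]
sends $\mathcal P\setminus\Gamma_2$ into $G$, and it equals $\Psi_0$ for $|d|\leq\eta_2/4$. By Lemma \ref{SW}, we can approximate $(\Psi^*-\Psi_0)/|d|^4$ uniformly on $\mathcal P$ by a polynomial map $\Xi$. Set
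\[
\Psi=\Psi_0+\Theta\,\Xi,\qquad \mathcal N=\{(p,\tilde p)\in\mathcal P:\dist(p,\Gamma)<\eta,\ |d|<\eta_2/4\}.
\]
Then $\Psi\circ F=\mathrm{id}$. If the approximation is close enough, $\Psi$ maps the compact set $\mathcal P\setminus\mathcal N$ into $G$ and $\overline{\mathcal N}$ into the interior of $\Omega$, and
\begin{equation}\label{margin2}
\ell(\Psi)\geq\tfrac12\big(|r(p)|+|r(\tilde p)|\big)+\tfrac12|d|^2\qquad\text{on }\mathcal N .
\end{equation}
Note that $\Psi$ does not depend on $\lambda$.

\step{Step 4: Choice of $\lambda$.}
For $(a,\tilde a)\in X\times X$, put $E=|a-P(p)|+|\tilde a-P(\tilde p)|$. Then
\[
E^2\leq\frac2\lambda\big(|r(p)|+|r(\tilde p)|\big).
\]
Passing from $(P(p),P(\tilde p))$ to $(a,\tilde a)$ leaves $U_1$ and $U_2$ fixed and changes the other coordinates by at most $E$. Every monomial of $\Psi-(U_1,U_2)$ has degree at least two in $V$, and $V=O(|d|+E)$. So $\Psi$ changes by $O(E|d|+E^2)$, uniformly in $\lambda\geq1$.

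For $\lambda$ large, it follows that $\Psi(a,\tilde a)\in G$ if $(p,\tilde p)\notin\mathcal N$, and $\Psi(a,\tilde a)\in\Omega$ if $(p,\tilde p)\in\mathcal N$. In the second case, $\ell(\Psi)$ changes by at most $\frac12|d|^2+C_3E^2$, with $C_3$ independent of $\lambda$. So \eqref{margin2} gives
\[
\ell(\Psi(a,\tilde a))\geq\Big(\frac12-\frac{2C_3}\lambda\Big)\big(|r(p)|+|r(\tilde p)|\big)>0
\]
for $\lambda>4C_3$. Thus $\Psi(a,\tilde a)\in\Omega^+\subset G$.

We have shown that $\Psi(X+iY)\subset G$. Lemma \ref{retract} now proves the theorem for $n=18$, the annulus being $F(\{0\}\times\Sigma_5)$.

For $n>18$, replace $X$ by
\[
\{(a,x')\in\C^9\times\R^{n-18}:\ p\in D,\ r(p)+\lambda|a-P(p)|^2+|x'|^2<0\},
\]
and $Y$ by the image of this domain under $(a,x')\mapsto(-ia,x')$. The new tube contains the old one as a coordinate slice and projects onto it, so Lemma \ref{retract} applies again. This completes the proof of Theorem \ref{main}. \qed

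\end{document}
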